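\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\At}{\mathit{At}}
\newcommand{\lm}{\mathit{lm}}
\newcommand{\Sel}{\mathit{Sel}}
\newcommand{\MM}{{\cal M}}
\newcommand{\SPM}{{\cal SP}}
\newcommand{\STM}{{\cal ST}}
\newcommand{\n}{\mbox{\bf not}}
\newcommand{\lar}{\leftarrow}
\newcommand{\EA}{\exists^k\forall^*}
\newenvironment{proof}{\noindent Proof:}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\large\bf Rule arities and the fixed-parameter complexity\\
of semantics for logic programs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Does a propositional logic program have a model, a supported model or a
stable model in which at most $k$, or exactly $k$, atoms are true? What if
we count the false atoms instead? Lonc and Truszczy\'nski studied these
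twelve questions, with $k$ as the parameter, for Horn, purely negative and
arbitrary programs. They left three cases open. We settle all three.
Deciding the existence of a stable model with at most $k$, or exactly $k$,
false atoms is W[P]-complete. Deciding whether a Horn program has a
supported model of size $k$ is W[1]-complete.

More generally, we classify all twelve problems for every class of programs
defined by bounding the numbers of positive and negative literals in rule
bodies. Each problem is fixed-parameter tractable or complete for one of
W[1], W[2], W[3], W[P] and a class, W[NL], that lies between the W hierarchy
and W[P]. For stable models we extend the classification to disjunctive
programs with constraints, where one more class, $\EA$, appears.
\end{abstract}

\section{Introduction}

This paper is about the cost of finding models of a logic program that have
very few true atoms or very few false atoms. If the number of these
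exceptional atoms is at most $k$, a program with $n$ atoms offers $O(n^k)$
candidates. Fixed-parameter complexity \cite{df} asks whether $k$ can be
removed from the exponent, and measures how hard the problem is when that
seems impossible. Truszczy\'nski \cite{t02} applied it to stable models.
Lonc and Truszczy\'nski \cite{lt} then studied the following problems, in
which $k$ is the parameter and $\At(P)$ is the set of atoms of $P$.

\begin{description}
\item[${\cal D}_\Delta({\cal C})$:] The input is a program $P\in{\cal C}$
and an integer $k$. Is there a model $M$ of $P$ of type $\cal D$ with
$|M|\ \Delta\ k$?
\item[${\cal D}'_\Delta({\cal C})$:] The input is the same. Is there a
model $M$ of $P$ of type $\cal D$ with $|\At(P)\setminus M|\ \Delta\ k$?
\end{description}

Here $\cal D$ is $\MM$ (all models), $\SPM$ (supported models) or $\STM$
(stable models), and $\Delta$ is one of $\leq$, $=$, $\geq$. When $\Delta$
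is $\leq$ or $=$, we speak of {\em small} models in the first problem and of
{\em large} models in the second.

The classes $\cal C$ treated in \cite{lt} are Horn programs ($\cal H$),
purely negative programs ($\cal N$) and all programs ($\cal A$). Three
problems were not classified there. The problem $\SPM_=({\cal H})$ was shown
to be W[1]-hard and to lie in W[2]. The problems $\STM'_\leq({\cal A})$ and
$\STM'_=({\cal A})$ were shown to be W[3]-hard, with no upper bound. We know
of no later improvement of these bounds. We prove that
\begin{center}
$\SPM_=({\cal H})$ is W[1]-complete,\\[2pt]
$\STM'_\leq({\cal A})$ and $\STM'_=({\cal A})$ are W[P]-complete.
\end{center}
In particular, the last two problems belong to no class W[$t$] unless
$\mathrm{W}[t]=\mathrm{W[P]}$.

These results are special cases of a classification by the shape of rules.
The {\em arity} of a rule is the pair $(i,j)$, where $i$ and $j$ are the
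numbers of positive and negated atoms in its body. Throughout, $\Gamma$ is a
nonempty set of arities that is closed downward in the componentwise order.
We write ${\cal D}_\Delta(\Gamma)$ and ${\cal D}'_\Delta(\Gamma)$ for the
problems restricted to programs whose rules have arities in $\Gamma$, and we
set
\[
p=\sup\{i\colon (i,0)\in\Gamma\},\qquad q=\sup\{j\colon (0,j)\in\Gamma\}.
\]
Thus $\cal H$ is the case $p=\infty$, $q=0$, and $\cal N$ is the case $p=0$,
$q=\infty$.

\begin{theorem}\label{main}
For every $\Gamma$, the complexities of the twelve problems concerning small
and large models are those given in Tables \ref{tab1}--\ref{tab3}. An entry
{\rm P} or {\rm FPT} asserts membership in that class. Every other entry
asserts completeness.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & $p=0$ & $p\geq1$ & $p\geq1$ & any $p$\\
 & $q<\infty$ & $q=0$ & $1\leq q<\infty$ & $q=\infty$\\
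\hline\hline
$\MM_\leq$ & FPT & P & FPT & W[2]\\ \hline
$\MM_=$ & FPT & W[1] & W[1] & W[2]\\ \hline
$\SPM_\leq$ & FPT & P & W[1] & W[2]\\ \hline
$\SPM_=$ & FPT & W[1] & W[1] & W[2]\\ \hline
$\STM_\leq$, $\STM_=$ & FPT & P & FPT & W[2]\\ \hline
\end{tabular}
\caption{Small models.}\label{tab1}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|c|}
\hline
 & $p=0$ & $1\leq p<\infty$ & $p=\infty$ & $p<\infty$ & $p=\infty$\\
 & $q=0$ & $q=0$ & $q=0$ & $q\geq1$ & $q\geq1$\\
\hline\hline
$\MM'_\leq$ & P & P & P & P & P\\ \hline
$\MM'_=$ & P & W[1] & W[2] & W[1] & W[2]\\ \hline
$\SPM'_\leq$ & P & P & P & W[2] & W[3]\\ \hline
$\SPM'_=$ & P & W[1] & W[3] & W[2] & W[3]\\ \hline
\end{tabular}
\caption{Large models and large supported models.}\label{tab2}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c|}
\hline
 & any $p$ & $p\leq1$, $q\geq1$ & $p=1$ & $p\geq2$\\
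 & $q=0$ & $(1,1)\notin\Gamma$ & $(1,1)\in\Gamma$ & $q\geq1$\\
\hline\hline
$\STM'_\leq$, $\STM'_=$ & P & W[2] & W[NL] & W[P]\\ \hline
\end{tabular}
\caption{Large stable models.}\label{tab3}
\end{table}

The class W[NL] in Table \ref{tab3} is the closure under parameterized
reductions of the class paraWNL of Elberfeld, Stockhusen and Tantau
\cite{est,st}. It contains every W[$t$] and is contained in W[P].

The tables show that neither of the two main semantics is uniformly easier
than the other. Consider programs built from rules $x\lar\n(y)$, $x\lar y$
and $x\lar y,z$. For small models, the stable semantics is tractable and the
supported semantics is W[1]-complete. For large models, the supported
semantics is W[2]-complete and the stable semantics is W[P]-complete.

For stable models we also allow disjunctive heads and constraints. Theorems
\ref{dsmall} and \ref{dlarge} classify the four problems concerning small
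and large stable models for every class in the arity schema of
Truszczy\'nski \cite{t11}.

Finally, we consider the relation $\geq$, which does not confine the search
to $O(n^k)$ candidates. Here our classification has one gap. For
$\MM'_\geq(\Gamma)$ with $p=1$ and $(1,1)\in\Gamma$, we prove only
W[1]-hardness and membership in W[P]. This case does not arise for $\cal H$,
$\cal N$ or $\cal A$.

Several earlier papers are close to ours. Classifying programs by arities is
the idea of \cite{t11}, which deals with classical complexity and imposes no
bound on the size of models. Marx \cite{marx} proved an FPT versus W[1]
dichotomy for Boolean constraint problems with exactly $k$ true variables.
It covers $\MM_=$ and $\MM'_=$ when $\Gamma$ is finite. Fichte, Kronegger and
Woltran \cite{fkw} studied small stable models under combinations of $k$
with other parameters. Our FPT entries come from a standard search tree, and
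we claim no novelty for them. De Haan and Szeider \cite{hs} introduced the
class $\EA$ and showed that the existence of stable models of disjunctive
programs is complete for it under a different parameter. Our lower bounds
for large stable models combine the selection rules of \cite{lt} with the
saturation technique of Eiter and Gottlob \cite{eg}. Saturation is useful
here even without disjunction, because it lets a long computation run
without leaving any false atoms behind.

Section \ref{prel} collects definitions, known results and a lemma used for
the upper bounds. Section \ref{geq} deals with the relation $\geq$. Theorem
\ref{main} is proved in Sections \ref{small} and \ref{large}, and Section
\ref{disj} treats disjunctive programs.

\section{Preliminaries}\label{prel}

A {\em rule} $r$ has the form
\[
h_1\vee\ldots\vee h_c\lar a_1,\ldots,a_i,\n(s_1),\ldots,\n(s_j).
\]
The sets of atoms $h_t$, $a_t$ and $s_t$ are denoted by $H(r)$, $b^+(r)$ and
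$b^-(r)$. They need not be disjoint. The rule is a {\em constraint} if
$H(r)=\emptyset$, and is {\em proper} otherwise. It is {\em normal} if its
head is a single atom, denoted by $h(r)$. A {\em program} is a finite set of
normal rules, and a {\em disjunctive program} is a finite set of arbitrary
rules. A normal rule is {\em Horn} if $b^-(r)=\emptyset$ and {\em purely
negative} if $b^+(r)=\emptyset$.

Let $M\subseteq\At(P)$. We always write $F$ for $\At(P)\setminus M$. The
body of $r$ {\em holds} in $M$ if $b^+(r)\subseteq M$ and
$b^-(r)\subseteq F$. If in addition $H(r)\subseteq F$, then $M$
{\em violates} $r$. A {\em model} of $P$ violates no rule of $P$. A model of
a program is {\em supported} if each of its atoms is the head of a rule
whose body holds in it.

The {\em reduct} $P^M$ consists of the rules $H(r)\lar b^+(r)$ for which
$r\in P$ and $b^-(r)\subseteq F$. The set $M$ is a {\em stable model} of $P$
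if it is a minimal model of $P^M$. For a program this means that $M$ is the
least model $\lm(P^M)$. We use the following standard facts. The stable
models of a disjunctive program are the stable models of its proper rules
that violate no constraint. Every stable model is a minimal model. Stable
models of a program are supported, and the converse holds if all rules are
purely negative.

We write $[n]=\{1,\ldots,n\}$. Reductions are the usual many-one
fpt-reductions \cite{fg06}, and {\em fpt time} means a computable function
of $k$ times a polynomial in the input size. A problem is in W[P] if it can
be solved by guessing $g(k)\log n$ bits, for some computable $g$, and
checking them in fpt time. A problem is in W[NL] if it reduces to a problem
in paraWNL. For that class the check is made by a nondeterministic machine
that uses $g(k)+O(\log n)$ space and has two-way access to the guessed bits
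\cite{st}.

We use the following complete problems.
\begin{itemize}
\item W[1]: deciding whether a graph has a clique, or an independent set, of
size $k$ \cite{df}. Also {\em multicolored clique}, in which the vertices
are partitioned into $k$ classes and the clique must meet each class
\cite{fhrv}.
\item W[2]: {\em hitting set}. Given nonempty sets
$S_1,\ldots,S_m\subseteq[n]$, is there a set of size at most $k$ that meets
them all \cite{df}?
\item W[3]: deciding whether a formula
$\bigwedge_j\bigvee_t\bigwedge_{a\in T_{j,t}}\neg v_a$ has a satisfying
assignment of weight $k$, that is, with exactly $k$ true variables \cite{df}.
\item W[NL]: {\em colored reachability}. Given a digraph with colored arcs
and vertices $s$ and $t$, is there a path from $s$ to $t$ that uses at most
$k$ colors \cite{est,st}?
\item W[P]: deciding whether a Boolean circuit accepts an assignment of
weight $k$ \cite{df}.
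\item $\EA$: given a circuit with inputs $v_1,\ldots,v_n$ and further inputs
$Y$, is there an assignment of weight $k$ to $v_1,\ldots,v_n$ that is
accepted together with every assignment to $Y$ \cite{hs}?
\end{itemize}
In hardness proofs we assume $k,n\geq2$, which loses no generality. We also
need two published theorems.

\begin{theorem}[Lonc and Truszczy\'nski \cite{lt}]\label{known}\
\begin{enumerate}
\item The six problems concerning small models are {\rm W[2]}-complete for
$\cal N$ and for $\cal A$.
\item For $\cal H$, the problems $\MM_\leq$, $\SPM_\leq$, $\STM_\leq$,
$\STM_=$, $\SPM'_\leq$, $\STM'_\leq$, $\STM'_=$ and all six problems with
the relation $\geq$ are in {\rm P}.
\item For $\cal H$ and for $\cal A$, the problem $\MM'_=$ is
{\rm W[2]}-complete and $\SPM'_=$ is {\rm W[3]}-complete. The problem
$\SPM'_\leq({\cal A})$ is {\rm W[3]}-complete.
\end{enumerate}
\end{theorem}

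\begin{theorem}[Flum and Grohe \cite{fg05}]\label{mc}
Consider the problem of deciding whether a finite relational structure
satisfies a sentence, with the sentence as the parameter. The vocabulary is
part of the input, and relations are given as lists of tuples. The problem
is in {\rm W[1]} for sentences $\exists x_1\ldots\exists x_m\,\psi$, and in
{\rm W[2]} for sentences $\exists x_1\ldots\exists x_m\forall y\,\psi$,
where $\psi$ is quantifier-free.
\end{theorem}

A {\em pattern} over a set $V$ is a pair $(A,B)$ of subsets of $V$. Its
{\em width} is $|B|$. A set $X$ {\em matches} the pattern if $A\subseteq X$
and $B\cap X=\emptyset$. The next lemma shows that a test against many
patterns of bounded width needs no quantifier.

\begin{lemma}\label{pat}
Fix an integer $d$. Suppose we are given $k$ and families ${\cal P}_y$,
$y\in I$, of patterns over $V$. Suppose that all patterns have width at most
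$d$, or that each family has just one member. In fpt time one can construct
relations on $V\cup I$ and a quantifier-free formula
$\mu(y,x_1,\ldots,x_k)$, depending only on $k$, with the following property.
For $y\in I$ and $x_1,\ldots,x_k\in V$, the formula holds if and only if
$X=\{x_1,\ldots,x_k\}$ matches a member of ${\cal P}_y$.
\end{lemma}
\begin{proof}
Discard the patterns with $|A|>k$. Fix $y$ and a set $A$ that occurs as a
first component in ${\cal P}_y$, and let
${\cal B}=\{B\colon(A,B)\in{\cal P}_y\}$. Run the following search from
$T=\emptyset$. If $T$ meets every member of $\cal B$, output $T$. Otherwise,
if $|T|<k$, choose a member of $\cal B$ disjoint from $T$ and branch by
adding each of its elements to $T$.

The search tree has depth at most $k$ and degree at most $d$, or it has
depth at most one. So its output ${\cal T}_{y,A}$ is found in fpt time. A
set of size at most $k$ meets every member of $\cal B$ if and only if it
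includes a member of ${\cal T}_{y,A}$. Hence $X$ matches a member of
${\cal P}_y$ if and only if, for some first component $A\subseteq X$, no
member of ${\cal T}_{y,A}$ is included in $X$.

For $0\leq i,j\leq k$, let $S_i$ consist of the tuples $(y,\bar a)$ in which
$\bar a$ lists, in any order, an $i$-element first component $A$ from
${\cal P}_y$. Let $R_{i,j}$ consist of the tuples $(y,\bar a,\bar t)$ in
which, in addition, $\bar t$ lists a $j$-element member of
${\cal T}_{y,A}$. Each set has at most $k!$ listings. Writing $x_J$ for the
subtuple indexed by $J$, we take
\[
\mu=\bigvee_{J\subseteq[k]}\Bigl(S_{|J|}(y,x_J)\wedge
\bigwedge_{K\subseteq[k]}\neg R_{|J|,|K|}(y,x_J,x_K)\Bigr).
\]
This formula expresses the condition just obtained.
\end{proof}

We will use the lemma as follows. The unknown set, which is $M$ or $F$, is
written as $\{x_1,\ldots,x_k\}$ with existentially quantified variables. We
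require the variables to be distinct if $\Delta$ is $=$. The empty set can
be tested separately in polynomial time in each application. Ranges of
variables are specified by unary relations. By Theorem \ref{mc}, the problem
is in W[1] if the condition on the set is a Boolean combination, of size
bounded in terms of $k$, of tests from Lemma \ref{pat}. It is in W[2] if
the condition also uses one universally quantified index.

\section{The problems ${\cal D}_\geq(\Gamma)$ and
${\cal D}'_\geq(\Gamma)$}\label{geq}

Since $\At(P)$ is a model of every program $P$, the problem
$\MM_\geq(\Gamma)$ is in P. If $q=0$, so are the other five problems, by
Theorem \ref{known}(2).

\begin{theorem}
If $q\geq1$, then $\SPM_\geq(\Gamma)$, $\STM_\geq(\Gamma)$,
$\SPM'_\geq(\Gamma)$ and $\STM'_\geq(\Gamma)$ are {\rm NP}-complete for
every fixed $k$.
\end{theorem}
\begin{proof}
Membership is clear. The existence of a stable model is NP-hard for programs
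with rules of arities $(0,0)$ and $(0,1)$ \cite{mt,t11}, and for such
programs supported models are stable. As in \cite{lt}, add the rules
$y_i\lar\n(z_i)$ and $z_i\lar\n(y_i)$, $i\in[k]$, on new atoms. This
preserves the existence of stable models, and gives each of them at least
$k$ true and at least $k$ false atoms.
\end{proof}

\begin{theorem}\label{geqm}
Let $q\geq1$. The problems $\MM'_\geq(\Gamma)$ and $\MM'_=(\Gamma)$ are
{\rm W[1]}-hard. Moreover, $\MM'_\geq(\Gamma)$ is
\begin{enumerate}
\item {\rm NP}-complete for every fixed $k\geq1$, if $p\geq2$;
\item in {\rm W[P]}, if $p\leq1$;
\item {\rm W[1]}-complete, if $p\leq1$ and $(1,1)\notin\Gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take an instance of the independent set problem. After adding a vertex
adjacent to all others, we may assume that no vertex is isolated. Write a
rule $u\lar\n(v)$ for each edge $uv$. Then $M$ is a model if and only if $F$
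is independent. This proves W[1]-hardness.

(1) Given a 3-CNF formula, introduce an atom for each literal and each
clause, and atoms $z_1,\ldots,z_k$. Let $\bar u$ be the literal opposite to
$u$. For each variable $x$ and each clause $c=u_1\vee u_2\vee u_3$, write
\[
x\lar\n(\bar x),\qquad z_1\lar x,\bar x,\qquad
c\lar\bar u_1,\bar u_2,\qquad z_1\lar c,\bar u_3.
\]
Add $z_1\lar z_i$ for $i\in[k]$, and $a\lar z_1$ for every atom $a$. A model
with a false atom omits $z_1$, so its literals form a satisfying assignment.
Conversely, take the true literals of a satisfying assignment and the
clauses whose first two literals are false. They form a model that omits
$z_1,\ldots,z_k$.

(2) Guess $k$ distinct atoms and set them to false. Each rule is a clause
with at most one negative literal, so satisfiability of what remains can be
tested in polynomial time.

(3) Each rule is purely negative or has the form $x\lar y$. Form a digraph
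on $\At(P)$ with an arc from $y$ to $x$ for each rule of the latter kind.
Then $M$ is a model if and only if $F$ is closed under predecessors and
includes no set $\{h(r)\}\cup b^-(r)$ with $r$ purely negative. Such a set
$F$ is a union of strong components.

Let $F$ be minimal among these sets subject to $|F|\geq k\geq1$. Delete a
component from which no arc leads to another component of $F$. By
minimality, fewer than $k$ atoms remain. Thus $F$ has at most $k$
components. We apply Lemma \ref{pat} with the set of components as $V$. The
forbidden patterns are $(\{K\},\{K'\})$, for each arc from a component $K'$
to a component $K\neq K'$, and $(A_r,\emptyset)$, where $r$ is purely
negative and $A_r$ is the set of components meeting $\{h(r)\}\cup b^-(r)$.
The requirement $|F|\geq k$ is quantifier-free, given equality and the unary
relations ``has at least $t$ atoms'' for $t\in[k]$. So the problem is in
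W[1].
\end{proof}

\section{The case of small models}\label{small}

The last column of Table \ref{tab1} follows from Theorem \ref{known}(1),
since for $q=\infty$ our class lies between $\cal N$ and $\cal A$. The
entries P follow from Theorem \ref{known}(2). The next three theorems give
the rest of the table.

\begin{theorem}\label{fpt}
If $q<\infty$, then $\MM_\leq(\Gamma)$, $\STM_\leq(\Gamma)$ and
$\STM_=(\Gamma)$ are in {\rm FPT}. If also $p=0$, then so are
$\MM_=(\Gamma)$, $\SPM_\leq(\Gamma)$ and $\SPM_=(\Gamma)$.
\end{theorem}
\begin{proof}
Search from $N=\emptyset$. If $N$ is a model, output it. Otherwise, if
$|N|<k$, choose a rule $r$ violated by $N$ and branch by adding each atom of
$H(r)\cup b^-(r)$. Every model that includes $N$ contains one of these
atoms. The search tree has at most $(q+1)^k$ leaves, and every minimal model
of size at most $k$ is output. This decides $\MM_\leq(\Gamma)$. Testing each
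output for stability and size decides the two problems on stable models.

If $p=0$, supported models are stable. Moreover, supersets of models are
models, so a model of size $k$ exists if and only if $k\leq|\At(P)|$ and a
model of size at most $k$ exists.
\end{proof}

\begin{theorem}\label{smallup}
If $q<\infty$, then $\MM_=(\Gamma)$, $\SPM_\leq(\Gamma)$ and
$\SPM_=(\Gamma)$ are in {\rm W[1]}.
\end{theorem}
\begin{proof}
The set $M=\{x_1,\ldots,x_k\}$ is a model if and only if it matches none of
the patterns $(b^+(r),b^-(r)\cup\{h(r)\})$, $r\in P$. For each atom $y$, let
\[
{\cal P}_y=\{(b^+(r),b^-(r))\colon r\in P,\ h(r)=y\}.
\]
A model $M$ is supported if and only if it matches a member of
${\cal P}_{x_i}$ for each $i\in[k]$. These are $k+1$ tests with patterns of
width at most $q+1$, so Lemma \ref{pat} applies.
\end{proof}

The hardness of ordinary models in part (1) below is known from
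\cite{marx}. We include a short proof, which also covers supported models
and the two large-model problems needed in the next section.

\begin{theorem}\label{w1hard}\
\begin{enumerate}
\item If $p\geq1$, then $\MM_=(\Gamma)$, $\SPM_=(\Gamma)$, $\MM'_=(\Gamma)$
and $\SPM'_=(\Gamma)$ are {\rm W[1]}-hard.
\item If $p\geq1$ and $q\geq1$, then $\SPM_\leq(\Gamma)$ is
{\rm W[1]}-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\ell=\binom k2$.

(1) Let $G$ be an instance of the clique problem. Build a digraph with a
directed cycle of length $\ell+1$ for each vertex of $G$. For each edge of
$G$ add a node with arcs into the cycles of its two ends. A set closed under
successors consists of some $a$ whole cycles and $b\leq\binom a2$ edge
nodes. If its size is $k(\ell+1)+\ell$, then $a\leq k$ and
\[
(k-a)(\ell+1)+\ell=b\leq\ell.
\]
Hence $a=k$ and $b=\ell$, and we have a $k$-clique. Conversely, a $k$-clique
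gives a closed set of this size.

Write $y\lar x$ for each arc from $x$ to $y$, and $x\lar x$ for each node
$x$. The models of this program are the closed sets, and all of them are
supported. If the arcs are reversed first, the models are the complements of
the closed sets.

(2) Take an instance of multicolored clique with classes $V_1,\ldots,V_k$.
For $i<j$ write $a_{ij}\lar\n(a_{ij})$. For each edge $e=uv$ between $V_i$
and $V_j$, write
\[
a_{ij}\lar e,\qquad e\lar e,\qquad u\lar e,\qquad v\lar e.
\]
The vertices and edges of a multicolored clique, together with all atoms
$a_{ij}$, form a supported model of size $2\ell+k$. Conversely, every model
contains each $a_{ij}$, and only an edge between $V_i$ and $V_j$ can support
this atom. So a supported model contains such an edge, with both its ends,
for all $i<j$. If its size is at most $2\ell+k$, it contains exactly one
vertex of each class, and these vertices form a clique.
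\end{proof}

\begin{corollary}
The problem $\SPM_=({\cal H})$ is {\rm W[1]}-complete.\hfill$\Box$
\end{corollary}

\section{The case of large models}\label{large}

We begin with Table \ref{tab2}. The problem $\MM'_\leq(\Gamma)$ is trivial,
since $\At(P)$ is a model. If $p=q=0$, it is the only model. The remaining
entries P in Tables \ref{tab2} and \ref{tab3} follow from Theorem
\ref{known}(2). For $p=\infty$, Theorem \ref{known}(3) gives the entries for
$\MM'_=$ and $\SPM'_=$, and the upper bound for $\SPM'_\leq$. The
W[1]-hardness claims were proved in Theorems \ref{geqm} and \ref{w1hard}.
Theorems \ref{largeup}, \ref{w2hard} and \ref{w3hard} will complete the
table.

\begin{theorem}\label{largeup}
Let $p<\infty$. Then $\MM'_=(\Gamma)$ is in {\rm W[1]}, and
$\SPM'_\leq(\Gamma)$ and $\SPM'_=(\Gamma)$ are in {\rm W[2]}. If also $q=0$,
then $\SPM'_=(\Gamma)$ is in {\rm W[1]}.
\end{theorem}
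\begin{proof}
Now the unknown set is $F$. The set $M$ is a model if and only if $F$
matches none of the patterns $(b^-(r)\cup\{h(r)\},b^+(r))$. A model is
supported if and only if, for every atom $y$, either $y\in F$ or $F$ matches
a member of $\{(b^-(r),b^+(r))\colon h(r)=y\}$. All these patterns have
width at most $p$, so Lemma \ref{pat} gives the first two assertions.

Let $q=0$. No rule with head $y$ has a body that holds in $M$ precisely when
$F$ meets all sets $b^+(r)$ with $h(r)=y$. Apply the search from the proof
of Lemma \ref{pat} to these sets. In fpt time it gives a family
${\cal T}_y$ such that a set of size at most $k$ meets them all if and only
if it includes a member of ${\cal T}_y$. Hence a model is supported if and
only if $F$ matches no pattern $(T,\{y\})$ with $y\in\At(P)$ and
$T\in{\cal T}_y$. This is a single test with patterns of width one, and the
universal quantifier is no longer needed.
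\end{proof}

The next reduction uses the connection between stable models and kernels of
graphs, as does the corresponding result for $\cal N$ in \cite{lt}.

\begin{theorem}\label{w2hard}
If $q\geq1$, then $\SPM'_\leq(\Gamma)$, $\SPM'_=(\Gamma)$,
$\STM'_\leq(\Gamma)$ and $\STM'_=(\Gamma)$ are {\rm W[2]}-hard. So are
$\STM'_\leq$ and $\STM'_=$ for disjunctive programs whose rules have the
form $u\vee v\lar$.
\end{theorem}
\begin{proof}
Take a hitting set instance $S_1,\ldots,S_m\subseteq[n]$. Form a graph with
$k$ disjoint cliques $\{x_{i,0},\ldots,x_{i,n}\}$, $i\in[k]$, and further
vertices $c_1,\ldots,c_m$. Join $c_j$ to $x_{i,a}$ whenever $a\in S_j$. A
maximal independent set meets each of the $k$ cliques, since it must contain
$x_{i,0}$ or one of its neighbors. So it has at least $k$ elements. Those
with exactly $k$ elements are the sets $\{x_{1,a_1},\ldots,x_{k,a_k}\}$ for
which $\{a_1,\ldots,a_k\}$ meets every $S_j$.

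For each edge $uv$ write $u\lar\n(v)$ and $v\lar\n(u)$. A set $M$ is a
supported model, equivalently a stable model, if and only if it consists of
exactly the vertices with a neighbor in $F$. This says that $F$ is a maximal
independent set. If we write $u\vee v\lar$ instead, the stable models are
the minimal vertex covers, and these are the same sets.
\end{proof}

The remaining lower bounds use a device from \cite{lt}. The program $\Sel$
has {\em selector atoms} $x_{i,a}$, where $i\in[k]$ and $a\in[n]$, and rules
\[
x_{i,a}\lar\n(x_{i,b})\qquad(a\neq b).
\]
The atoms with the same index $i$ form a {\em group}. For
$f\colon[k]\to[n]$, let $X_f=\{x_{i,a}\colon a\neq f(i)\}$. If $P$ contains
the selector atoms, we put
\[
M_f=\At(P)\setminus\{x_{1,f(1)},\ldots,x_{k,f(k)}\}.
\]

\begin{lemma}\label{sel}
Let $P=\Sel\cup Q$, where $Q$ is a program with no selector atom in a head.
Every supported model of $P$ with at most $k$ false atoms is one of the sets
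$M_f$. The set $M_f$ is
\begin{enumerate}
\item a supported model if and only if each non-selector atom is the head of
a rule whose body holds in $M_f$;
\item a stable model if and only if each non-selector atom belongs to
$\lm(X_f\cup Q^{M_f})$, where the atoms of $X_f$ are regarded as facts.
\end{enumerate}
\end{lemma}
\begin{proof}
A model cannot omit two atoms of a group. If it omits none, the atoms of
that group have no support. So a supported model omits exactly one atom of
each group, which proves the first assertion. Each $M_f$ is a model of $P$
in which the atoms of $X_f$ are supported, and the reduct of $\Sel$ with
respect to $M_f$ consists of the facts $X_f$. This gives (1) and (2).
\end{proof}

Since $M_f$ has exactly $k$ false atoms, a reduction based on this lemma
works for $\leq$ and for $=$ at the same time.

\begin{theorem}\label{w3hard}
If $p=\infty$ and $q\geq1$, then $\SPM'_\leq(\Gamma)$ is {\rm W[3]}-hard.
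\end{theorem}
\begin{proof}
Let $\Phi=\bigwedge_j\bigvee_t\bigwedge_{a\in T_{j,t}}\neg v_a$ have
variables $v_1,\ldots,v_n$ and no empty disjunction. For all $j$ and $t$,
let $Q$ contain the Horn rule with head $c_j$ and body
$\{x_{i,a}\colon i\in[k],\ a\in T_{j,t}\}$. For $i<i'$ and $a\in[n]$, add
the rules $d_{i,i',a}\lar x_{i,a}$ and $d_{i,i',a}\lar x_{i',a}$.

All atoms $d_{i,i',a}$ are supported in $M_f$ if and only if $f$ is
injective. The atom $c_j$ is supported if and only if some $T_{j,t}$ is
disjoint from the range of $f$. By Lemma \ref{sel}, the program $\Sel\cup Q$
has a supported model with at most $k$ false atoms if and only if $\Phi$ has
a satisfying assignment of weight $k$.
\end{proof}

We turn to Table \ref{tab3}. Let $C$ be a circuit with inputs
$v_1,\ldots,v_n$. Call $f\colon[k]\to[n]$ {\em good} if it is injective and
$C$ accepts the assignment whose true variables are
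$v_{f(1)},\ldots,v_{f(k)}$.

\begin{lemma}\label{mono}
In time polynomial in $k$ and the size of $C$, one can construct circuits
$D$ and $\bar D$ with inputs $x_{i,a}$ and with binary {\rm AND} and
{\rm OR} gates only, such that for every $f$,
\[
D(X_f)=1\iff f\mbox{ is good}\iff\bar D(X_f)=0.
\]
\end{lemma}
\begin{proof}
In $C$, substitute $\bigvee_i\neg x_{i,a}$ for $v_a$. Take the conjunction
of the result with all clauses $x_{i,a}\vee x_{i',a}$, where $i<i'$. The new
circuit accepts $X_f$ if and only if $f$ is good. In this circuit, and in
its negation, move all negations to the inputs by keeping two copies of each
gate. Then replace $\neg x_{i,a}$ by $\bigwedge_{b\neq a}x_{i,b}$, which has
the same value on every $X_f$. Finally, split the gates into binary ones.
\end{proof}

\begin{theorem}\label{wp}
If $p\geq2$ and $q\geq1$, then $\STM'_\leq(\Gamma)$ and $\STM'_=(\Gamma)$
are {\rm W[P]}-complete.
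\end{theorem}
\begin{proof}
For membership, guess $F$ and test in polynomial time whether
$M=\lm(P^M)$.

For hardness, let $D$ be given by Lemma \ref{mono}, and let $o$ be its
output gate. We identify the inputs of $D$ with the selector atoms and
regard the other gates as new atoms. The Horn program $Q$ has the
{\em gate rules}
\[
\begin{array}{ll}
g\lar g_1,g_2 & \mbox{for each gate } g=g_1\wedge g_2,\\
g\lar g_1\ \mbox{ and }\ g\lar g_2 & \mbox{for each gate } g=g_1\vee g_2,
\end{array}
\]
and the {\em saturation rules} $g\lar o$ for all non-input gates $g$.

If $D(X_f)=1$, the gate rules derive $o$ from $X_f$, and then the saturation
rules derive all non-input gates. If $D(X_f)=0$, the gates with value $1$,
inputs included, form a model of $X_f\cup Q$ that omits $o$. By Lemma
\ref{sel}, $M_f$ is a stable model of $\Sel\cup Q$ if and only if $f$ is
good, and no other stable model has at most $k$ false atoms. A good $f$
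exists if and only if $C$ accepts an assignment of weight $k$. Only the
arities $(0,1)$, $(1,0)$ and $(2,0)$ are used.
\end{proof}

\begin{corollary}
The problems $\STM'_\leq({\cal A})$ and $\STM'_=({\cal A})$ are
{\rm W[P]}-complete.\hfill$\Box$
\end{corollary}

\begin{theorem}\label{nlhard}
If $(1,1)\in\Gamma$, then $\STM'_\leq(\Gamma)$ and $\STM'_=(\Gamma)$ are
{\rm W[NL]}-hard.
\end{theorem}
\begin{proof}
Take an instance of colored reachability with colors in $[n]$. Let $Q$
contain the fact $s\lar$, the rules $v\lar t$ for all vertices $v$, and the
rules
\[
v\lar u,\n(x_{i,a})
\]
for each arc from $u$ to $v$ of color $a$ and each $i\in[k]$. An arc
contributes $v\lar u$ to $Q^{M_f}$ exactly when its color is in the range of
$f$. If $t$ is reachable from $s$ along such arcs, all vertices are derived.
Otherwise the reachable vertices, together with $X_f$, form a model of
$X_f\cup Q^{M_f}$ that omits $t$. Now apply Lemma \ref{sel}.
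\end{proof}

It remains to prove the upper bounds for $p\leq1$. We state them for
disjunctive programs, as we need them again in Section \ref{disj}. The first
step of the proof is the dual Horn stability test from \cite{t11}.

\begin{theorem}\label{linear}
Consider disjunctive programs in which every proper rule $r$ satisfies
$|b^+(r)|\leq1$. The problems $\STM'_\leq$ and $\STM'_=$ are
\begin{enumerate}
\item in {\rm W[P]};
\item in {\rm W[NL]}, if the proper rules with $b^+(r)\neq\emptyset$ are
normal;
\item in {\rm W[2]}, if the proper rules with $b^+(r)\neq\emptyset$ have the
form $x\lar y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be a model of $P$. For $x\in M$, let $U_x$ be the least set that
includes $F\cup\{x\}$ and contains $y$ whenever $P^M$ has a proper rule
$H\lar y$ with $H\subseteq U_x$. We claim that $M$ is stable if and only if,
for every $x\in M$, the reduct has a rule $H\lar$ with an empty body and
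with $H\subseteq U_x$.

Indeed, by induction on the construction of $U_x$, every model of $P^M$
included in $M\setminus\{x\}$ is disjoint from $U_x$. So there is no such
model if a rule as in the claim exists. If no such rule exists, then
$\At(P)\setminus U_x$ satisfies the proper rules of $P^M$. It is a subset of
$M\setminus\{x\}$, so it also satisfies the constraints of $P^M$, and $M$ is
not stable. The claim gives a polynomial-time stability test, which proves
(1).

For (2), let $G_M$ be the digraph on $\At(P)$ with an arc from $y$ to $z$
for each rule $z\lar y$ of $P^M$. Let $L_x$ be the set of atoms from which
$x$ is reachable in $G_M$, including $x$ itself. As $M$ is a model, no arc
leads from $M$ to $F$. Hence $U_x=F\cup L_x$, and $M$ is stable if and only
if
\begin{quote}
$(*)$ for every $x\in M$ there is $r\in P$ with $b^+(r)=\emptyset$ and
$b^-(r)\cup(H(r)\setminus L_x)\subseteq F$.
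\end{quote}
Let the guessed bits list the elements of $F$. The size of $F$, the fact
that $M$ is a model, and the presence of a given arc in $G_M$ can all be
checked in logarithmic space. To check $(*)$, go through the atoms $x\in M$.
For each one, guess $r$, check its body, and guess step by step a path to
$x$ from every atom of $H(r)\setminus F$. This takes nondeterministic
logarithmic space.

In case (3), the digraph $G_M$ and the sets $L_x$ do not depend on $M$. So
$(*)$ says that, for every atom $x$, either $x\in F$ or $F$ matches one of
the patterns
\[
(b^-(r)\cup(H(r)\setminus L_x),\ \emptyset),\qquad
r\in P,\ b^+(r)=\emptyset.
\]
Also, $M$ is a model if and only if, for every rule $r$, the set $F$ does
not match the single pattern $(H(r)\cup b^-(r),b^+(r))$. One universal
variable, ranging over atoms and rules, serves for both conditions. Lemma
\ref{pat} now gives (3).
\end{proof}

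Theorems \ref{w2hard}, \ref{wp}, \ref{nlhard} and \ref{linear} give the last
three columns of Table \ref{tab3}. This completes the proof of Theorem
\ref{main}.

\section{The case of disjunctive programs}\label{disj}

We now take the arity of a proper rule to be the triple
$(|H(r)|,|b^+(r)|,|b^-(r)|)$. Let $\Theta$ be a downward closed subset of
$\{1,2,\ldots\}\times\{0,1,\ldots\}^2$. We write $\STM_\Delta(\Theta)$ and
$\STM'_\Delta(\Theta)$ for the problems restricted to disjunctive programs
whose proper rules have arities in $\Theta$. Our upper bounds allow
arbitrary constraints, and our lower bounds use none. The results therefore
hold whichever arities of constraints are admitted, and so cover every class
in the schema of \cite{t11}.

If $\Theta$ contains neither $(2,0,0)$ nor $(1,0,1)$, all proper rules are
Horn. Their least model is then the only candidate, and the problems are in
P. In the rest of the section, $\Theta$ contains at least one of these two
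arities.

\begin{theorem}\label{dsmall}
The problems $\STM_\leq(\Theta)$ and $\STM_=(\Theta)$ are in {\rm FPT} if
$c+j$ is bounded over $(c,i,j)\in\Theta$. Otherwise they are
{\rm W[2]}-complete.
\end{theorem}
\begin{proof}
In the bounded case, apply the search from the proof of Theorem \ref{fpt} to
the proper rules. Each output can be tested for stability by examining its
at most $2^k$ subsets.

In general, write $M=\{x_1,\ldots,x_k\}$ and $N_J=\{x_j\colon j\in J\}$. For
each $J\subseteq[k]$, introduce an existential variable $z_J$ ranging over
rules. The set $M$ is stable if and only if the $z_J$ can be chosen so that
\begin{itemize}
\item for every rule $r$, the set $M$ does not match
$(b^+(r),H(r)\cup b^-(r))$, and
\item for each $J$ with $N_J\neq M$, the set $M$ matches
$(\emptyset,b^-(z_J))$ and $N_J$ matches $(b^+(z_J),H(z_J))$.
\end{itemize}
Each test involves a single pattern indexed by a rule, and $N_J\neq M$ is
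expressible by equalities. By Lemma \ref{pat}, the problems are in W[2].

If $c+j$ is unbounded, then $\Theta$ contains all arities $(1,0,j)$ or all
arities $(c,0,0)$. In the first case hardness follows from Theorem
\ref{known}(1). In the second, take a hitting set instance and write the
rules $\bigvee_{a\in[n]}x_{i,a}\lar$ for $i\in[k]$, and
$\bigvee_{i\in[k],\,a\in S_t}x_{i,a}\lar$ for $t\in[m]$. Every model has at
least $k$ atoms, so the models of size $k$ are minimal and hence stable. One
exists if and only if there is a hitting set of size at most $k$.
\end{proof}

\begin{theorem}\label{dlarge}
The problems $\STM'_\leq(\Theta)$ and $\STM'_=(\Theta)$ are complete for the
class named in the first of the following cases that applies:
\begin{enumerate}
\item $\EA$, if $(2,0,0)\in\Theta$ and $(1,2,0)\in\Theta$;
\item {\rm W[P]}, if $(1,2,0)\in\Theta$ or $(2,1,0)\in\Theta$;
\item {\rm W[NL]}, if $(1,1,1)\in\Theta$;
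\item {\rm W[2]}, otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
Cases (3) and (4) follow from Theorems \ref{w2hard}, \ref{nlhard} and
\ref{linear}. In case (2) with $(1,2,0)\in\Theta$, all proper rules are
normal and $(1,0,1)\in\Theta$. Then the proof of Theorem \ref{wp} applies,
with the constraints added to the stability test. In case (2) with
$(1,2,0)\notin\Theta$, membership follows from Theorem \ref{linear}(1).

For membership in case (1), let the existential inputs describe $F$ and let
the universal inputs describe a set $N$ of atoms. A circuit of polynomial
size can check that $M$ is a model of $P$ and that $N$ is not a model of
$P^M$ properly included in $M$. For the relation $\leq$, add $k$ unused
existential inputs.

Two lower bounds remain. Both use programs without negation, whose stable
models are their minimal models. Let $\Sel^\vee$ consist of the rules
$x_{i,a}\vee x_{i,b}\lar$ for $a\neq b$. A model of $\Sel^\vee$ omits at
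most one atom of each group. In particular, a model of $\Sel^\vee$ that is
included in $M_f$ must include $X_f$.

\medskip
{\em Hardness in case (1).} Let $C$ have inputs $v_1,\ldots,v_n$ and $Y$.
Carry out the construction of $D$ from Lemma \ref{mono}, replacing each
negated input $\neg y$, $y\in Y$, by a new input $\bar y$. Let $P$ consist
of $\Sel^\vee$, the rules $y\vee\bar y\lar$ for $y\in Y$, the gate rules of
$D$, and the rules $z\lar o$ for all non-selector atoms $z$.

If a model contains a whole group, deleting one atom of that group leaves a
model. Hence every minimal model with at most $k$ false atoms is one of the
sets $M_f$. Each $M_f$ is a model.

Suppose that $D$ accepts $X_f$ together with every assignment to $Y$. A
model $N\subseteq M_f$ includes $X_f$ and contains $y$ or $\bar y$ for each
$y\in Y$. The gate rules force $o\in N$, and so $N=M_f$. Suppose instead
that $D$ rejects $X_f$ together with some assignment to $Y$. Then the inputs
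and gates with value $1$ form a model included in $M_f\setminus\{o\}$. Thus
some $M_f$ is minimal if and only if $(C,k)$ is a positive instance of the
$\EA$-complete problem.

\medskip
{\em Hardness in case (2) with $(2,1,0)\in\Theta$.} Let $\bar D$ be given by
Lemma \ref{mono}, and let $o$ be its output gate. Introduce atoms
$s_0,\ldots,s_k$ and an atom $\hat g$ for each gate $g$ of $\bar D$, inputs
included. Let $P$ consist of $\Sel^\vee$, the fact $\hat o\lar$, and the
rules
\[
\begin{array}{ll}
s_i\lar s_j & \mbox{for all } i\neq j,\\
\hat g\lar s_0 & \mbox{for each gate } g,\\
x_{i,a}\vee s_0\lar\hat g & \mbox{for each input } g=x_{i,a},\\
\hat g_1\lar\hat g\ \mbox{ and }\ \hat g_2\lar\hat g
  & \mbox{for each gate } g=g_1\wedge g_2,\\
\hat g_1\vee\hat g_2\lar\hat g & \mbox{for each gate } g=g_1\vee g_2.
\end{array}
\]
A model with at most $k$ false atoms contains some $s_j$, and therefore all
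non-selector atoms. If it also contains a whole group, deleting one atom of
that group leaves a model, because $s_0$ is true. So every minimal model
with at most $k$ false atoms is again one of the sets $M_f$, and each $M_f$
is a model.

If $\bar D(X_f)=1$, then
$X_f\cup\{\hat g\colon g\mbox{ has value }1\mbox{ on }X_f\}$ is a model
properly included in $M_f$. Conversely, let $N$ be a model properly included
in $M_f$. It includes $X_f$, so it cannot contain $s_0$. By induction from
the inputs to the output, every gate $g$ with $\hat g\in N$ has value $1$ on
$X_f$. Since $\hat o\in N$, we get $\bar D(X_f)=1$. Hence $M_f$ is stable if
and only if $f$ is good, and W[P]-hardness follows.
\end{proof}

\end{document}
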